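\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{cl}[thm]{COROLLARY}
\newtheorem{lem}[thm]{LEMMA}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\0}{\mathbf 0}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathcal E^{\rm MH}_\beta}
\newcommand{\EMH}{E^{\rm MH}}
\newcommand{\EHS}{E^{\rm HS}}

\title{\bf A short proof of the energy asymptotics\\
for bosonic atoms in magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baumgartner and Seiringer determined, to leading order, the ground state
energy of a large bosonic atom of nuclear charge $Z$ in a homogeneous
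magnetic field $B$. We give a short, self-contained proof of their result in
all three regions, $B\ll Z^2$, $B\sim Z^2$ and $B\gg Z^2$. For strong fields
we bound the Hamiltonian from below by an average of one-dimensional atoms
with delta interactions, and we bound these by completing a square. No
projection onto the lowest Landau band and no smoothing of the interaction is
needed there. For intermediate fields, the Hartree minimizer has rank one
because no function in its range can vanish at the nucleus.
\end{abstract}

\tableofcontents

\section{Introduction}

Large atoms in a homogeneous magnetic field were analyzed by Lieb, Solovej and
Yngvason \cite{LSY} for fermionic electrons, and by Baumgartner and Seiringer
\cite{BS} for bosonic ones. The main result of \cite{BS} gives the leading
term of the bosonic ground state energy for all field strengths. It consists
of Theorems \ref{t1}--\ref{t3} below, for which we give a simpler proof.

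For $N$ particles, nuclear charge $Z$ and field strength $B$, put
$\lambda=N/Z>0$ and $\beta=B/Z^2\ge0$. With lengths measured in units of
$Z^{-1}$ and energies in units of $Z^2$, the Hamiltonian is
\begin{equation}
H_{N,\lambda,\beta}=\sum_{i=1}^N\Big(H_{\beta,i}-\beta-\frac1{|\x_i|}\Big)
+\frac\lambda N\sum_{i<j}\frac1{|\x_i-\x_j|}.
\end{equation}
Here $H_\beta=(-i\nabla+\beta\mathbf a)^2$ and
$\mathbf a(\x)=\frac12(0,0,1)\times\x$. Let $E(N,\lambda,\beta)$ be the bottom
of its spectrum on the symmetric functions in $L^2(\R^{3N})$. The number
$\lambda$ is arbitrary and is kept fixed throughout.

\bigskip
{\bf Region 1}, $\beta\to0$, is governed by the Hartree functional
\[
\mathcal E^{\rm H}[\rho]=\int|\nabla\sqrt\rho|^2-\int\frac{\rho}{|\x|}
+D[\rho,\rho],\qquad
D[\rho,\sigma]=\frac12\iint\frac{\rho(\x)\sigma(\y)}{|\x-\y|}\,d\x\,d\y .
\]
Let $E^{\rm H}(\lambda)$ be its infimum over $\rho\ge0$ with
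$\sqrt\rho\in H^1(\R^3)$ and $\int\rho=\lambda$.

\begin{thm}[Energy in Region 1]\label{t1}
For every sequence $\beta_N\to0$,
\[
\lim_{N\to\infty}\frac{E(N,\lambda,\beta_N)}N=\frac{E^{\rm H}(\lambda)}\lambda .
\]
\end{thm}

{\bf Region 2}, $\beta$ fixed, is governed by the magnetic Hartree functional
\[
\E[\Gamma]=\Tr[(H_\beta-\beta)\Gamma]-\int\frac{\rho_\Gamma}{|\x|}
+D[\rho_\Gamma,\rho_\Gamma].
\]
Its argument is a {\it density matrix}, that is, a trace class operator
$\Gamma\ge0$ on $L^2(\R^3)$ with $\Tr[H_\beta\Gamma]<\infty$, and
$\rho_\Gamma$ is the density of $\Gamma$. Let $\EMH(\lambda,\beta)$ be the
infimum under the condition $\Tr\Gamma=\lambda$.

\begin{thm}[Energy in Region 2]\label{t2}
For every $\beta\ge0$,
\[
\lim_{N\to\infty}\frac{E(N,\lambda,\beta)}N=\frac{\EMH(\lambda,\beta)}\lambda .
\]
\end{thm}

{\bf Region 3}, $\beta\to\infty$, is governed by the hyperstrong functional of
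\cite{LSY},
\[
\mathcal E^{\rm HS}[\rho]=\int_\R\big((\sqrt\rho\,)'\big)^2-\rho(0)
+\frac12\int_\R\rho^2 .
\]
Let $\EHS(\lambda)$ be its infimum over $\rho\ge0$ with $\sqrt\rho\in H^1(\R)$
and $\int\rho=\lambda$.

\begin{thm}[Energy in Region 3]\label{t3}
For every sequence $\beta_N\to\infty$,
\[
\lim_{N\to\infty}\frac{E(N,\lambda,\beta_N)}{N(\ln\beta_N)^2}
=\frac{\EHS(\lambda)}\lambda .
\]
\end{thm}

The case $\beta=0$ goes back to Benguria and Lieb \cite{BL}. The field causes
{\bf two difficulties}. The first is the upper bound in Region 2. The tensor
power of a density matrix is a bosonic state only if that density matrix has
rank one, so one must show that rank one suffices for $\EMH$. The second, and
larger, is the lower bound in Region 3, where $\beta_N$ may grow arbitrarily
fast. In \cite{BS} this bound is obtained by smoothing the repulsion with
borrowed kinetic energy, passing to a mean field operator, removing the
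smoothing, confining the operator to the lowest Landau band, and reducing to
zero angular momentum by superharmonicity.

The closest related work is that of Baumgartner, Solovej and Yngvason
\cite{BSY}, who let first $\beta$ and then $N$ tend to infinity. Brummelhuis
and Duclos \cite{BD} obtain the first of these limits in the norm resolvent
sense, at fixed $N$ and angular momentum. The general mean field theorem of
Lewin, Nam and Rougerie \cite{LNR}, reviewed in \cite{L}, concerns a fixed
one-body operator and a fixed interaction, so it does not cover Region 3.

\bigskip
Our proof rests on {\bf three observations}.
\begin{enumerate}
\item[(i)] A ground state of the Hartree operator satisfies
$|\phi(\0)|^2\ge\int\rho|\phi|^2$. This gives rank one without any use of
axial symmetry, angular momentum sectors or Perron--Frobenius theory.
\item[(ii)] For the one-dimensional atom with delta interactions, a single
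completion of the square gives the hyperstrong energy as a lower bound, up to
$1/(2N)$ per particle.
\item[(iii)] In a strong field, at fixed perpendicular coordinates, particle
$i$ is attracted with a strength that is essentially some $a_i\in[0,1]$, and a
pair repels with strength at least $\min\{a_i,a_j\}$. Such a system is an
average of the atoms in (ii).
\end{enumerate}

Several {\bf ideas are borrowed}. The comparison of a ground state with its
magnetic translates, which underlies (i), comes from \cite[Sect.~2.5]{BS}. The
square in (ii) is a variant of the usual ground state factorization. It is
related to the solvable model of \cite[Sect.~6.1]{BSY}, found again in
\cite{HV}, which gives an {\it upper} bound; see Remark \ref{model}. Treating
the perpendicular coordinates as parameters is a device of \cite{LSY,BSY}, and
Lemma \ref{delta} is a uniform version of \cite[Lemma~2.1]{BSY}. Lemma
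\ref{exist} is the direct method, as in \cite{LSY,BS}. Lemma \ref{low12} is
the standard positivity argument of Onsager \cite{O}; compare \cite{L}. To our
knowledge, the lower bounds in (ii) and (iii) are new. Only textbook facts are
used without proof.

Sect.~\ref{s2} reduces magnetic Hartree theory to pure states. Sect.~\ref{s3}
contains the one-particle estimates for weak and strong fields, and
Sect.~\ref{s4} the $N$-particle bounds. The proof of Theorem \ref{t3} uses
only Subsections \ref{basic}, \ref{strong}, \ref{upper}, \ref{oned} and
\ref{reg3}. The letter $C$ stands for universal constants, and inequalities
between operators are meant as inequalities between quadratic forms.

\section{Hartree theory}\label{s2}

\subsection{Notation and basic inequalities}\label{basic}

Write $\x=(\x^\perp,z)$, $r=|\x^\perp|$ and $p=-i\partial_z$, so that
$H_\beta=H_\beta^\perp+p^2$. We have $H^\perp_\beta\ge\beta$, and for
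$\beta>0$ equality is attained by
$g_\beta=(\beta/2\pi)^{1/2}e^{-\beta r^2/4}$. Smooth functions of compact
support are a form core. For each $\y\in\R^3$ there is a unitary {\it magnetic
translation} $T_\y$ which commutes with $H_\beta$ and satisfies
$|T_\y\phi(\x)|=|\phi(\x-\y)|$.

The diamagnetic inequality $|\nabla|\phi||\le|(-i\nabla+\beta\mathbf a)\phi|$
holds in two and three dimensions \cite{LL}. We combine it with the hydrogen
bound $(d-1)\zeta/|\x|\le-\Delta+\zeta^2$ on $\R^d$, $d=2,3$, which follows by
expanding $\|(\nabla+\zeta\x/|\x|)f\|^2\ge0$. This gives
\begin{align}
|\x-\y|^{-1}&\le\tfrac12(H_\beta+1)&&(\y\in\R^3),\label{hyd3}\\
(\sqrt\beta\,r)^{-1}&\le\beta^{-1}H_\beta^\perp+1&&(\beta>0).\label{hyd2}
\end{align}
Combined with Sobolev's inequality for each eigenfunction of $\Gamma$, it
gives $\|\rho_\Gamma\|_3\le C\Tr[H_\beta\Gamma]$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{l2}
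\|\rho_\Gamma\|_2^2\le C(\Tr\Gamma)^{1/2}(\Tr[H_\beta\Gamma])^{3/2}.
\end{equation}

For $\mu>0$ let $P_\mu(\x)=\mu^2e^{-\mu|\x|}/(4\pi|\x|)$. This is a
probability density with Fourier transform $\mu^2/(k^2+\mu^2)$. Hence
\begin{equation}\label{yuk}
W_\mu:=P_\mu*\frac1{|\x|}=\frac1{|\x|}-\frac{4\pi}{\mu^2}P_\mu
\end{equation}
is continuous and positive definite, with $W_\mu\le|\x|^{-1}$ and
$W_\mu(\0)=\mu$. Finally, we abbreviate $\E[|u\rangle\langle u|]$ by $\E[u]$.

\subsection{Minimizers}

By a {\it minimizer} we mean a minimizer of $\E$ under the relaxed condition
$\Tr\Gamma\le\lambda$.

\begin{lem}[Existence]\label{exist}
Every minimizing sequence for the relaxed problem has a subsequence which
converges weakly to a minimizer.
\end{lem}

\begin{proof}
Let $\Gamma_n$ be the sequence, $\rho_n$ its densities, and
$S=(H_\beta+1)^{1/2}$. By \eqref{hyd3}, $\E$ is bounded below and
$S\Gamma_nS$ is bounded in trace norm. Along a subsequence, $S\Gamma_nS$
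therefore converges to some $S\Gamma S\ge0$ when tested against compact
operators. By Fatou's lemma, $\Tr\Gamma\le\lambda$ and
$\Tr[(H_\beta-\beta)\Gamma]\le\liminf\Tr[(H_\beta-\beta)\Gamma_n]$.

For each $\y$ the operator $S^{-1}|\x-\y|^{-1}S^{-1}$ is compact. Indeed, the
form domain embeds compactly into $L^4_{\rm loc}$ by Rellich's theorem, and
$|\x-\y|^{-1}$ lies in $L^2_{\rm loc}$ and vanishes at infinity. Thus
$\rho_n*|\x|^{-1}\to\rho_\Gamma*|\x|^{-1}$ at every point, and boundedly by
\eqref{hyd3}. So the attraction converges, and
\[
D[\rho_n,\rho_n]\ge2D[\rho_n,\rho_\Gamma]-D[\rho_\Gamma,\rho_\Gamma]
\longrightarrow D[\rho_\Gamma,\rho_\Gamma].\qedhere
\]
\end{proof}

\subsection{Reduction to pure states}

\begin{lem}[Rank one]\label{rank}
Every minimizer has rank at most one.
\end{lem}

\begin{proof}
Let $\Gamma=\sum_kw_k|\phi_k\rangle\langle\phi_k|$ be a minimizer, with
$w_k>0$, orthonormal $\phi_k$ and density $\rho$. Put
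\[
H=H_\beta-\beta-|\x|^{-1}+\rho*|\x|^{-1},
\]
where the last term is bounded by \eqref{hyd3}. Differentiating
$\E[(1-t)\Gamma+t\Gamma']$ at $t=0$ gives $\Tr[H\Gamma']\ge\Tr[H\Gamma]$
whenever $\Tr\Gamma'\le\lambda$. So every $\phi_k$ is a ground state of $H$,
since otherwise we could replace it by a unit vector of lower energy.

Let $\phi$ be any ground state of $H$. The eigenvalue equation and Hardy's
inequality give $\Delta\phi\in L^2_{\rm loc}$. Hence $\phi\in H^2_{\rm loc}$,
and $\phi$ is continuous. Now average the inequality
$\langle T_\y\phi,HT_\y\phi\rangle\ge\langle\phi,H\phi\rangle$ with the weight
$P_\mu(\y)$. The kinetic terms cancel and the potential is convolved with
$P_\mu$, so \eqref{yuk} yields
\[
\int|\phi|^2P_\mu\ge\int|\phi|^2\,(\rho*P_\mu).
\]
Let $\mu\to\infty$. On the left, $|\phi|^2$ is continuous and integrable. On
the right, $|\phi|^2$ and $\rho$ are in $L^2$ by \eqref{l2}. We obtain
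\begin{equation}\label{origin}
|\phi(\0)|^2\ge\int\rho\,|\phi|^2 .
\end{equation}
If the rank were at least two, some normalized linear combination $\phi$ of
$\phi_1$ and $\phi_2$ would vanish at $\0$. Since
$\rho\ge\min\{w_1,w_2\}|\phi|^2$, this contradicts \eqref{origin}.
\end{proof}

\begin{cl}[Pure states suffice]\label{pure}
For all $\beta\ge0$,
\[
\EMH(\lambda,\beta)=\min_{\Tr\Gamma\le\lambda}\E[\Gamma]
=\inf_{\|u\|_2^2=\lambda}\E[u].
\]
In particular, $\EMH(\lambda,\beta)\le0$.
\end{cl}

\begin{proof}
Let $|\phi\rangle\langle\phi|$ be a minimizer. Clearly
$\E[\phi]\le\EMH\le\inf_u\E[u]$, so it remains to add the missing charge at no
cost. Choose unit vectors $\chi_n$ with
$\langle\chi_n,(H_\beta-\beta)\chi_n\rangle\to0$ and $\|\chi_n\|_\infty\to0$.
For $\beta>0$ take $g_\beta(\x^\perp)n^{-1/2}f(z/n)$ with a normalized
$f\in C_c^\infty$, and for $\beta=0$ dilate in all three directions. Then
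$\chi_n\to0$ weakly in $L^2$ and strongly in $L^q$ for $q>2$.

Put $u_n=\phi+(\lambda-\|\phi\|_2^2)^{1/2}\chi_n$. We have
$\|u_n\|_2^2\to\lambda$, the expectation of $H_\beta-\beta$ tends to that in
$\phi$, and $|u_n|^2\to|\phi|^2$ in $L^{6/5}\cap L^2$. Since
$|\x|^{-1}\in L^6+L^2$, the Coulomb potentials of these densities converge
uniformly. Thus $\E[u_n]\to\E[\phi]$, and the same holds after normalizing
$u_n$.
\end{proof}

\section{The limits of Region 2}\label{s3}

\subsection{Weak fields}

\begin{lem}[Small $\beta$]\label{small}
$\EMH(\lambda,\beta)\to E^{\rm H}(\lambda)$ as $\beta\to0$.
\end{lem}

\begin{proof}
Corollary \ref{pure} and the diamagnetic inequality give
$\EMH(\lambda,\beta)\ge E^{\rm H}(\lambda)-\beta\lambda$. For real
$u\in C_c^\infty$,
\begin{equation}\label{real}
\E[u]=\mathcal E^{\rm H}[u^2]+\int\big(\tfrac14\beta^2r^2-\beta\big)u^2 .
\end{equation}
The last term tends to zero with $\beta$. By density in $H^1$, such $u$
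suffice to compute $E^{\rm H}(\lambda)$.
\end{proof}

\subsection{Strong fields}\label{strong}

We write $s_+=\max\{s,0\}$. Recall that
$\|\psi\|_\infty^2\le\|\psi\|_2\|\psi'\|_2$ for $\psi\in H^1(\R)$, and
therefore
\begin{equation}\label{hyd1}
2\tau\,\delta(z)\le p^2+\tau^2\qquad(\tau>0).
\end{equation}

\begin{lem}[The Coulomb potential on a line]\label{delta}
For all $t>0$,
\[
\pm\Big(\frac1{\sqrt{t^2+z^2}}-2\Big(\ln\frac1t\Big)_+\delta(z)\Big)
\le8(p^2+1).
\]
\end{lem}

\begin{proof}
Take the expectation in $\psi$, and put $M=\|\psi'\|_2^2+\|\psi\|_2^2$. Then
$\|\psi\|_\infty^2\le M/2$ and
\[
\big||\psi(z)|^2-|\psi(0)|^2\big|\le2\|\psi\|_\infty\|\psi'\|_2|z|^{1/2}
\le\sqrt2\,M|z|^{1/2}.
\]
The region $|z|>1$ contributes at most $M$. In the region $|z|\le1$, replacing
$|\psi(z)|^2$ by $|\psi(0)|^2$ costs at most $4\sqrt2\,M$. Finally,
\[
\int_{-1}^1\frac{dz}{\sqrt{t^2+z^2}}=2\ln\frac{1+\sqrt{1+t^2}}t
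\]
differs from $2(\ln t^{-1})_+$ by at most $2$, which costs at most $M$.
\end{proof}

Define $L>0$ by $\sqrt\beta=Le^{L/2}$. Then $L/\ln\beta\to1$ as
$\beta\to\infty$. The {\bf scaling} $z\to z/L$, followed by division by $L^2$,
turns $H_\beta-\beta$ into $L^{-2}(H_\beta^\perp-\beta)+p^2$ and turns
$|\x|^{-1}$ into $V(\x)=L^{-1}(L^2r^2+z^2)^{-1/2}$. Lemma \ref{delta} with
$t=Lr$ reads
\begin{equation}\label{V}
\pm\big(V(\x)-c(r)\delta(z)\big)\le\frac8L(p^2+1),\qquad
c(r)=\Big(1-\frac2L\ln(\sqrt\beta\,r)\Big)_+ .
\end{equation}
Note that the error does not depend on $r$. By translation, \eqref{V} also
applies to $V(\x-\y)$ for fixed $\y$.

\begin{lem}[Trial states for large $\beta$]\label{trial}
Let $\sqrt\rho\in H^1(\R)$ with $\int\rho=\lambda$, and put
$u_\beta(\x)=g_\beta(\x^\perp)\sqrt{L\rho(Lz)}$. Then
$\|u_\beta\|_2^2=\lambda$ and, as $\beta\to\infty$,
\[
L^{-2}\E[u_\beta]=\mathcal E^{\rm HS}[\rho]+O(1/L).
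\]
\end{lem}

\begin{proof}
The kinetic terms agree exactly. By \eqref{V}, we may replace $V$ by
$c\,\delta$ in the attraction and in the repulsion, with an error $O(1/L)$. We
may then replace $c$ by $1$, with an error of the same order. Indeed,
$|c(r)-1|\le\frac2L|\ln(\sqrt\beta\,r)|$, and the means of
$|\ln(\sqrt\beta|\x^\perp|)|$ and $|\ln(\sqrt\beta|\x^\perp-\y^\perp|)|$ with
respect to $g_\beta(\x^\perp)^2g_\beta(\y^\perp)^2$ are finite and independent
of $\beta$.
\end{proof}

\section{The mean field limit}\label{s4}

\subsection{The upper bound}\label{upper}

If $\|u\|_2^2=\lambda$, the energy per particle of the bosonic state
$(u/\sqrt\lambda)^{\otimes N}$ equals
$\lambda^{-1}(\E[u]-N^{-1}D[|u|^2,|u|^2])$. Hence
\begin{equation}\label{up}
\frac{E(N,\lambda,\beta)}N\le\frac1\lambda\inf_{\|u\|_2^2=\lambda}\E[u]
=\frac{\EMH(\lambda,\beta)}\lambda ,
\end{equation}
where the equality is Corollary \ref{pure}.

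\subsection{The lower bound for Regions 1 and 2}

\begin{lem}[Lower bound for bounded $\beta$]\label{low12}
For all $N$ and all $\beta\ge0$,
\[
\frac{E(N,\lambda,\beta)}N\ge\frac{\EMH(\lambda,\beta)}\lambda
-C\lambda N^{-2/3}(1+\beta)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $\Psi$ be normalized and symmetric. Let $\gamma$ be its one-particle
density matrix, with $\Tr\gamma=1$, and let $\rho=\rho_\gamma$. Since
$E(N,\lambda,\beta)\le0$, we may assume
$\langle\Psi,H_{N,\lambda,\beta}\Psi\rangle\le N$. Then \eqref{hyd3} gives
$\Tr[H_\beta\gamma]\le2\beta+3$, and \eqref{l2} gives
$\|\rho\|_2^2\le C(1+\beta)^{3/2}$.

For the signed measure $\nu=\sum_i\delta_{\x_i}-N\rho$ we have
$\iint W_\mu(\x-\y)\,d\nu(\x)\,d\nu(\y)\ge0$. Taking the expectation in $\Psi$
and using $W_\mu\le|\x|^{-1}$, we get
\begin{align*}
\Big\langle\Psi,\sum_{i<j}\frac1{|\x_i-\x_j|}\Psi\Big\rangle
&\ge\frac{N^2}2\int\rho\,(W_\mu*\rho)-\frac{N\mu}2\\
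&\ge N^2\Big(D[\rho,\rho]-\frac{2\pi}{\mu^2}\|\rho\|_2^2-\frac\mu{2N}\Big).
\end{align*}
The second step uses \eqref{yuk} and Young's inequality. With
$\mu=N^{1/3}(1+\beta)^{1/2}$ this gives
\begin{equation}\label{state}
\frac1N\langle\Psi,H_{N,\lambda,\beta}\Psi\rangle
\ge\frac1\lambda\E[\lambda\gamma]-C\lambda N^{-2/3}(1+\beta)^{1/2},
\end{equation}
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
By \eqref{up} and Lemma \ref{low12}, $E(N,\lambda,\beta)/N$ converges to
$\EMH(\lambda,\beta)/\lambda$, uniformly for bounded $\beta$. This proves
Theorem \ref{t2} and, with Lemma \ref{small}, Theorem \ref{t1}.
\end{proof}

\subsection{The one-dimensional atom}\label{oned}

\begin{lem}[Completing the square]\label{square}
For $0\le n\le N$,
\[
h_n:=\sum_{i=1}^n\big(p_i^2-\delta(z_i)\big)
+\frac\lambda N\sum_{1\le i<j\le n}\delta(z_i-z_j)
\ \ge\ \frac N\lambda\EHS(\lambda)-\frac12 .
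\]
\end{lem}

\begin{proof}
Let $m_i$ be the number of particles strictly between $0$ and $z_i$, and put
\[
F_i=\frac12\sgn(z_i)\Big(1-\frac\lambda N\,m_i\Big)_+ .
\]
Fix the coordinates other than $z_i$; up to a null set they are distinct and
nonzero. Then $F_i$ is a step function of $z_i$. It jumps up by $1$ at the
origin, and down by at most $\lambda/(2N)$ at each $z_j$. Expanding
$\|(\partial_i+F_i)\Psi\|^2\ge0$ and integrating by parts therefore gives
\[
p_i^2+F_i^2\ \ge\ \frac{\partial F_i}{\partial z_i}\ \ge\
\delta(z_i)-\frac\lambda{2N}\sum_{j\ne i}\delta(z_i-z_j).
\]
Summing over $i$, we find $h_n\ge-\sum_iF_i^2$.

Each of the values $0,1,2,\dots$ occurs at most twice among the $m_i$, at most
once on each side of the nucleus. Hence, almost everywhere,
\begin{equation}\label{sum}
\sum_iF_i^2\le\frac14\sum_{k=0}^{n-1}
\Big(1-\frac\lambda N\Big\lfloor\frac k2\Big\rfloor\Big)_+^2
\le\frac12+\frac14\int_0^N\Big(1-\frac{\lambda s}{2N}\Big)_+^2ds .
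\end{equation}
In the last step each term with $k\ge2$ was bounded by the integral over
$[k-2,k-1]$. The right side equals $\frac12+\frac N{6\lambda}(1-\kappa^3)$,
where $\kappa=(1-\lambda/2)_+$.

It remains to see that $\EHS(\lambda)\le-(1-\kappa^3)/6$. This is the value of
$\EHS$ computed in \cite{LSY}, and we check the inequality with the minimizer
found there. Let $v$ solve $v'=-\frac12(v^2-\kappa^2)$ with $v(0)=1$, so that
$v$ decreases to $\kappa$ on $[0,\infty)$. Put $\rho(z)=-v'(|z|)$. Then
$\int\rho=2(1-\kappa)=\min\{\lambda,2\}$, and $\rho'=-v\rho$ for $z>0$. Using
$v$ as the variable of integration,
\[
\mathcal E^{\rm HS}[\rho]
=\int_\kappa^1\Big(\frac{v^2}2+\frac{v^2-\kappa^2}2\Big)dv-\frac{1-\kappa^2}2
=-\frac{1-\kappa^3}6 .
\]
If $\lambda>2$, add $R^{-1/2}f(z/R)$ to $\sqrt\rho$, where
$0\le f\in C_c^\infty$ and $\|f\|_2^2=\lambda-2$. As $R\to\infty$, the mass
tends to $\lambda$ and the energy to $\mathcal E^{\rm HS}[\rho]$.
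\end{proof}

\begin{rem}\label{model}
Suppose that $m_i$ counted all $j$ with $|z_j|<|z_i|$. Then $-F_i$ would be
the logarithmic derivative of the ground state, when it exists, of the model
in \cite{BSY,HV} with pair interaction
$\frac12[\delta(z_i-z_j)+\delta(z_i+z_j)]$. Counting on one side only, with
twice the weight, produces the true interaction.
\end{rem}

\subsection{The lower bound for Region 3}\label{reg3}

\begin{lem}[Lower bound for large $\beta$]\label{low3}
If $\varepsilon:=12(1+\lambda)/L<1$, then for all $N$
\[
\frac{E(N,\lambda,\beta)}{NL^2}\ge\frac1{1-\varepsilon}
\Big(\frac{\EHS(\lambda)}\lambda-\frac1{2N}\Big)-\varepsilon .
\]
\end{lem}

\begin{proof}
We work on $C_c^\infty(\R^{3N})$ and write $r_i=|\x_i^\perp|$ and
$r_{ij}=|\x_i^\perp-\x_j^\perp|$. Scale as in Subsection \ref{strong}, and
apply \eqref{V} to every Coulomb term. This shows that
$L^{-2}H_{N,\lambda,\beta}$ is unitarily equivalent to an operator bounded
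below by
\begin{equation}\label{first}
\begin{split}
&\sum_i\Big(\frac{H_{\beta,i}^\perp-\beta}{L^2}+p_i^2-c(r_i)\delta(z_i)
-\frac{8(1+\lambda)}L(p_i^2+1)\Big)\\
&\qquad+\frac\lambda N\sum_{i<j}c(r_{ij})\delta(z_i-z_j).
\end{split}
\end{equation}
Define
\[
a_i=\min\{1,c(2r_i)\}\in[0,1].
\]
Since $c$ is nonincreasing and $r_{ij}\le2\max\{r_i,r_j\}$, the {\bf
repulsion} satisfies
\begin{equation}\label{rep}
c(r_{ij})\ge\min\{a_i,a_j\}.
\end{equation}
For the {\bf attraction}, put $s_i=2+(\sqrt\beta\,r_i)^{-1}$. Both $c(r_i)-1$
and $c(r_i)-c(2r_i)$ are at most $\frac2L\ln s_i$, and hence so is
$c(r_i)-a_i$. We use \eqref{hyd1} with $\tau=\ln s_i$, the inequality
$(\ln s)^2\le s$ for $s\ge1$, and then \eqref{hyd2}:
\begin{equation}\label{att}
\big(c(r_i)-a_i\big)\delta(z_i)\le\frac{p_i^2+s_i}L
\le\frac{p_i^2+4}L+\frac{H_{\beta,i}^\perp-\beta}{L\beta}.
\end{equation}
As $L>1$, we have $\beta=L^2e^L\ge L$. So the last term is absorbed by the
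perpendicular kinetic energy in \eqref{first}. By \eqref{rep} and \eqref{att},
the operator \eqref{first} is at least $K-N\varepsilon$, where
\[
K=\sum_i\big((1-\varepsilon)p_i^2-a_i\delta(z_i)\big)
+\frac\lambda N\sum_{i<j}\min\{a_i,a_j\}\,\delta(z_i-z_j).
\]

The operator $K$ contains no perpendicular derivatives, so we may fix all
$\x_i^\perp$. For $0<t<1$ let $I_t=\{i:a_i>t\}$. The set of $t$ with
$i\in I_t$ has length $a_i$, and the set of $t$ with $i,j\in I_t$ has length
$\min\{a_i,a_j\}$. Dropping the kinetic energy of the particles outside $I_t$,
we get
\[
K\ge\int_0^1\Big[\sum_{i\in I_t}\big((1-\varepsilon)p_i^2-\delta(z_i)\big)
+\frac\lambda N\sum_{\substack{i,j\in I_t\\ i<j}}\delta(z_i-z_j)\Big]dt .
\]
The scaling $z\to(1-\varepsilon)z$ turns the integrand into
$(1-\varepsilon)^{-1}h_n$ with $n=|I_t|\le N$. Lemma \ref{square} completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
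Let $N\to\infty$ and $\beta\to\infty$ in any manner. Lemma \ref{low3} gives
$\liminf E/(NL^2)\ge\EHS(\lambda)/\lambda$. The inequality in \eqref{up} and
Lemma \ref{trial} give
$\limsup E/(NL^2)\le\mathcal E^{\rm HS}[\rho]/\lambda$ for every admissible
$\rho$. Take the infimum over $\rho$ and recall that $L/\ln\beta\to1$.
\end{proof}

\subsection{Further consequences}

The three theorems are now proved. The following companion results of
\cite{BS} were not needed, but they follow quickly.

\begin{rem}[The Hartree energy for large $\beta$]
Combine \eqref{up} with Lemma \ref{low3} and let $N\to\infty$. Together with
Lemma \ref{trial}, this gives
$\EMH(\lambda,\beta)/(\ln\beta)^2\to\EHS(\lambda)$ as $\beta\to\infty$.
\end{rem}

\begin{rem}[Uniqueness and zero angular momentum]
The minimizers form a convex set of operators of rank at most one, so they are
all multiples of one projection. Strict convexity of $D$ fixes the multiple.
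Thus there is a unique minimizer $\Gamma^{\rm H}=|\phi\rangle\langle\phi|$,
and rotations about the $z$-axis change $\phi$ only by a phase. Unless
$\phi=0$, \eqref{origin} gives $\phi(\0)\ne0$, so $\phi$ is axially symmetric.
On such functions $H_\beta=-\Delta+\beta^2r^2/4$. Hence
$\E[|\phi|]\le\E[\phi]$, and we may take $\phi\ge0$. Consequently $\EMH$ is
also the minimum of the right side of \eqref{real} over densities $\rho=u^2$
with $\int\rho\le\lambda$.
\end{rem}

\begin{rem}[Density matrices]
Fix $\beta$. Let $\gamma_N$ be the one-particle density matrices, of trace
one, of bosonic states with energy $E(N,\lambda,\beta)+o(N)$. By \eqref{up}
and \eqref{state}, $\lambda\gamma_N$ is a minimizing sequence. By Lemma
\ref{exist} and uniqueness, it converges weakly to $\Gamma^{\rm H}$. If
$\Tr\Gamma^{\rm H}=\lambda$, the convergence holds in trace norm, because
$\|\gamma_N-|\varphi\rangle\langle\varphi|\|_1
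\le2(1-\langle\varphi,\gamma_N\varphi\rangle)^{1/2}$ for the unit vector
$\varphi=\phi/\sqrt\lambda$.
\end{rem}

\end{document}
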